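# Sharp hitting-time laws at neutral fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zweimüller proved that, for intermittent interval maps with a finite invariant measure, the hitting time of a shrinking neighbourhood of the neutral fixed point is asymptotically exponential. Under the same hypotheses on the map we find the exact rate of convergence, including the constant. We prove tail and local limit theorems whose relative error is uniform over all times, and we show that the tail error is optimal. Dropping finiteness of the measure, we give necessary and sufficient conditions for the exponential law and for the existence of any nontrivial limit law. We also determine the escape rate up to a relative error of the order of the length of the hole. Finally, we show that Zweimüller's abstract inducing theorem holds for every sequence of rare events, without its delay hypothesis, when the induced targets are the shadow sets.

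## 1. Results

### Setting

We use the maps of [Z17, Theorem 5.1]. The map $T:[0,1]\to[0,1]$ has two increasing branches, which send $(0,c)$ and $Y=(c,1)$ onto $(0,1)$.

- The right branch has a uniformly expanding $C^2$ extension to $[c,1]$.
- The left branch is $C^2$ on $(0,c]$, with $T'>1$ there. Also $T0=0$, $T'(0^+)=1$, and $T'$ is increasing near $0$.
- On $(0,c]$, $|T''|$ is dominated by a continuous, decreasing, integrable function.

Let $\lambda$ be Lebesgue measure and $\mu=h\lambda$ the $\sigma$-finite absolutely continuous invariant measure. Unlike [Z17], we allow $\mu$ to be infinite. If it is finite, we normalise it to a probability.

Write $\varphi_B=\min\{n\ge1:T^n\in B\}$ and $\tau=\varphi_Y|_Y$. For small $\varepsilon>0$ put
$$E=[0,\varepsilon],\qquad \varphi=\varphi_E,\qquad A=Y\cap T^{-1}E,\qquad q=\mu(A),\qquad N=\operatorname*{ess\,inf}_A\tau,$$
$$M_j=\int_{Y\setminus A}\tau^j\,d\mu,\qquad \kappa=\frac{qM_2}{M_1^2},\qquad J(\varepsilon)=\int_\varepsilon^c\frac{x\,dx}{Tx-x}.$$
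Then $q=a\varepsilon+O(\varepsilon^2)$, where $a=h(c^+)/T'(c^+)$. The *escape rate* is
$$\gamma=-\lim_{n\to\infty}n^{-1}\log\lambda(\varphi>n).$$
A probability on $[0,1]$ is *regular* if it has a Lebesgue density of bounded variation. Unless stated otherwise, asymptotics refer to $\varepsilon\to0$.

### Previous results

- **Finite measure.** Zweimüller [Z17, Theorem 5.1] proved that $a\varepsilon\varphi$ converges in law to a standard exponential variable, extending [FFTV]. No rate is given.
- **Infinite measure.** Regular variation hypotheses are sufficient for a limit law [Z08]. This generalises a renewal theorem of Lamperti. See [Ba] for related point processes.
- **Error terms.** Keller [Ke] obtained error terms for systems with a spectral gap, which $T$ lacks. For geometric sums of independent variables, Brown [Br] bounded the Kolmogorov distance to the exponential law by the analogue of $\kappa$. The local limit theorems of [AZ] have no rates and use the time scale $1/\mu(E)$, on which the present limit is degenerate.
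- **Escape rates.** Leading-order behaviour is treated in [KM] for piecewise linear maps, and in [BT] when $T'(x)-1\sim Cx^p$.
- **Inducing.** The inducing theorem [Z17, Theorem 3.1] and its point-process version [BF] both assume that the delay between the induced target and the true target is negligible.

### New results

**Theorem A (sharp exponential law).** *Suppose that $J$ is slowly varying at $0$, as is always the case when $\mu$ is finite. Then $\kappa\to0$ and $\gamma=(q/M_1)(1+O(\kappa))$. Let $\nu$ be regular.*

*(a) Uniformly in all $n\ge0$,*
$$\nu(\varphi>n)=e^{-\gamma n}\,(1+O(\kappa)).$$

*(b) Uniformly in all $n\ge2$,*
$$\mu(\varphi=n)=q\,e^{-\gamma(n-N)^+}(1+O(\kappa)).$$

*(c) No choice of normalisation improves the order $\kappa$ in (a):*
$$d:=\inf_{r>0}\,\sup_{t\ge0}\big|\nu(\varphi>t)-e^{-rt}\big|\asymp\kappa .$$
*If $\int_Y\tau^2d\mu=\infty$, then $d\sim\kappa/2$.*

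*(d) Suppose that $\mu$ is a probability, and put $\Delta=\int_A\tau\,d\mu$. Then $\kappa=o(\Delta)$ and, uniformly in $t\ge a\varepsilon$,*
$$\mu(a\varepsilon\varphi>t)=e^{-t}\big(1-\mu(E)-t\Delta\big)+O(\Delta^2+\kappa).$$
*Consequently, the exact error in Zweimüller's theorem is*
$$\sup_{t\ge0}\big|\mu(a\varepsilon\varphi>t)-e^{-t}\big|\sim\Delta\,e^{\mu(E)/\Delta-1}.$$

**Theorem B (all limit laws).** *Let $\nu\ll\lambda$ be a probability. There exist $b_\varepsilon>0$ and a $[0,\infty]$-valued variable $\mathsf R$ with $\Pr(0<\mathsf R<\infty)>0$ such that $\varphi/b_\varepsilon\Rightarrow\mathsf R$ under $\nu$ if and only if one of the following holds:*

*(i) $J$ is slowly varying at $0$;*

*(ii) $Tx-x$ is regularly varying at $0$ with index $1+p$, for some $p>1$.*

*In case (i), $q\varphi/M_1$ converges in law to a standard exponential variable. In case (ii), $\varphi/N\Rightarrow\mathsf R_p$, where*
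$$\mathbb E\,e^{-s\mathsf R_p}=\Big(1+\int_1^\infty(1-e^{-sx^{-p}})\,dx\Big)^{-1}.$$
*In particular, an exponential limit occurs if and only if $J$ is slowly varying.*

These limit laws are known from [Z08, Z17]. The new part is necessity, which shows that the hypothesis of Theorem A cannot be weakened.

**Theorem C (escape rate).** *For every map in the class and all small $\varepsilon$, the escape rate exists and equals $\gamma_0(1+O(\varepsilon))$, where $\gamma_0>0$ solves*
$$\int_{Y\setminus A}(e^{\gamma_0\tau}-1)\,d\mu=q.$$

The last theorem concerns an arbitrary ergodic probability-preserving system $(X,\mu,T)$ and any set $Y$ with $\mu(Y)>0$. Let $\mu_Y=\mu(\cdot\mid Y)$, and let $\varphi^Y_B$ be the hitting time of $B\subset Y$ under the first return map. Put $\sigma_E=\min\{j\ge0:T^j\in E\}$. As in [BF], the *shadow* of $E$ is $E^*=Y\cap\{\sigma_E<\varphi_Y\}$.

**Theorem D (unconditional inducing).** *If $\mu(E)>0$, then $0<\mu(E^*)\le\mu(E)$ and*
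$$\sup_n\big|\mu(\varphi_E>n)-\mu(\varphi_{E^*}>n)\big|\le\mu(\varphi_E<\varphi_Y).$$
*The constant $1$ on the right is optimal. For every sequence with $0<\mu(E_k)\to0$ and every $[0,\infty]$-valued $\mathsf R$,*
$$\mu_Y(E_k^*)\,\varphi^Y_{E_k^*}\Rightarrow\mathsf R\ \text{ under }\mu_Y\quad\Longleftrightarrow\quad\mu(E_k^*)\,\varphi_{E_k}\Rightarrow\mathsf R\ \text{ under }\mu .$$

**Example.** Take the branches $x+2^px^{1+p}$ and $2x-1$. By (2) below, $N\sim\varepsilon^{-p}/(p2^p)$. Integration gives the following values.

| Parameter | $\kappa$ |
|---|---|
| $0<p<1/2$ | $\asymp\varepsilon$ |
| $p=1/2$ | $\sim2a^2\varepsilon\log(1/\varepsilon)$ |
| $1/2<p<1$ | $\sim a^2\varepsilon^{2-2p}/(4^pp^2(2p-1))$ |
| $p=1$ | $\sim(\log(1/\varepsilon))^{-2}$ |

For $0<p<1$ one has $\mu(E)\sim p\Delta$, and Theorem A(d) becomes
$$\sup_{t\ge0}\big|\mu(a\varepsilon\varphi>t)-e^{-t}\big|\sim\frac{a\,e^{p-1}}{2^p\,p(1-p)}\,\varepsilon^{1-p}.$$

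The proofs use renewal operators as in [Sa], perturbation of an eigenfunction as in [KL], and Cramér–Lundberg tilting. Uniformity in time comes from Lemma 2, a multiplicative form of the asymptotic invariance principle of [Z07], together with the conservation law (12).

## 2. Preliminaries

Theorems A(a)–(c), B and C are unaffected by rescaling $\mu$. When proving them we assume $\mu(Y)=1$, and write $m=\mu|_Y$ and $m(f)=\int f\,dm$. Constants $C$ depend only on $T$ and, where relevant, on $\nu$. We ignore null sets and take $\varepsilon$ small.

### The induced map

The first return map $F=T^\tau$ has full branches on the intervals $W_k=\{\tau=k\}$. It is uniformly expanding, and $F''/(F')^2$ is bounded. This distortion estimate goes back to Thaler and does not use finiteness of $\mu$; see the proof of [Z17, Theorem 5.1].

We use two standard consequences. First, $h$ is Lipschitz on $Y$ and bounded away from $0$. Second, the transfer operator $P$ of $(F,m)$ has a spectral gap on $BV(Y)$ [Ry]. That is, with $\|f\|=\|f\|_\infty+\operatorname{var}f$, there is $\zeta<1$ such that $\|P^jf-m(f)\|\le C\zeta^j\|f\|$. Hence
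$$\Gamma f=\sum_{j\ge0}P^j(f-m(f))$$
defines a bounded operator on $BV(Y)$, with $m(\Gamma f)=0$ and $\Gamma f-P\Gamma f=f-m(f)$.

The measure $\mu$ is recovered from Kac's formula,
$$\mu(B)=\int_Y\sum_{0\le j<\tau}1_B\circ T^j\,d\mu. \tag{1}$$

### Geometry

Let $c_0=1$ and $c_1=c$, and let $c_{k+1}$ be the left preimage of $c_k$. Put $l_k=c_{k-1}-c_k$. The lengths $l_k$ decrease, and $l_{k+1}\sim l_k$ and $c_{k+1}\sim c_k$ as $k\to\infty$.

Since $TW_k=(c_k,c_{k-1})$, we have $m(W_k)\asymp l_k$ and $m(\tau\ge k)\sim ac_k$. Moreover $c_N<\varepsilon\le c_{N-1}$. Therefore
$$\{\tau>N\}\subset A\subset\{\tau\ge N\},\qquad m(\tau\ge N)\sim q,\qquad m(W_N)\le Cm(W_{N-1}).$$

For $k\ge2$, the function $Tx-x$ increases from $l_k$ to $l_{k-1}$ on $[c_k,c_{k-1}]$. Summing over these intervals gives
$$N\sim\int_\varepsilon^c\frac{dx}{Tx-x}. \tag{2}$$
In the same way, $J$ is bounded if and only if $\sum c_k<\infty$, that is, if and only if $\mu$ is finite. If $\mu$ is infinite, then
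$$M_1+qN=\sum_{k=1}^Nm(\tau\ge k)\sim aJ(\varepsilon). \tag{3}$$

Define the non-increasing function $Q$ by $Q(y)=k$ for $m(\tau>k)<y\le m(\tau\ge k)$, and put $M(y)=\int_y^1Q$. Then $Q(q)=N$ and $M(q)=M_1$. More generally, $\tau$ on $Y\setminus A$ has the same distribution as $Q$ on $(q,1)$.

**Lemma 1.** *The following are equivalent: (i) $J$ is slowly varying at $0$; (ii) $yQ(y)=o(M(y))$ as $y\to0$; (iii) $M$ is slowly varying at $0$.*

*Proof.* Statements (ii) and (iii) are equivalent because, for $x>1$,
$$0\le M(y)-M(xy)\le(x-1)yQ(y),\qquad yQ(y)/2\le M(y/2)-M(y).$$

Consider the monotone function
$$w(y)=M(y)+yQ(y)=\int_0^1\min(Q(z),Q(y))\,dz.$$
Statement (i) is equivalent to slow variation of $w$. Indeed, for finite $\mu$ both functions have finite positive limits, and for infinite $\mu$ we use (3) and $q\sim a\varepsilon$. Thus (ii) and (iii) together imply (i).

Conversely, suppose $w$ is slowly varying. Since $w(y/2)-w(y)\ge(y/2)(Q(y/2)-Q(y))$, the ratio $r(y)=yQ(y)/w(y)\in[0,1]$ satisfies $r(y/2)\le r(y)/2+o(1)$. Hence $r(y)\to0$, which is (ii). ∎

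### Operator bounds

The inverse $v$ of $F|_{W_k}$ satisfies $|v''|\le Cv'$, so $\|v'\|\le Cm(W_k)$. For an interval $U\subset W_k$ we have $P(1_Uf)=h^{-1}v'\cdot(h1_Uf)\circ v$. Hence $\|P(1_Uf)\|\le Cm(W_k)\|f\|$. Summing over $k\ge N$ gives
$$\|P(1_Af)\|\le Cq\|f\|. \tag{4}$$

For $1\le k\le N$ put $R_kf=P(1_{W_k\setminus A}f)$ and $p_k=m(W_k\setminus A)$. Then
$$\|R_k\|\le Cp_k\quad(k<N),\qquad \|R_N\|\le Cp_{N-1}. \tag{5}$$
For real $s\le1$ define
$$L_s=\sum_ke^{sk}R_k,\qquad V_s=L_s-P,\qquad\Psi(s)=\sum_kp_k(e^{sk}-1).$$
We have $V_s=\sum_k(e^{sk}-1)R_k-P(1_A\,\cdot)$ and $|e^{sN}-1|\le(1+e)|e^{s(N-1)}-1|$. Thus (4) and (5) give
$$m(V_s1)=\Psi(s)-q,\qquad\|V_s\|\le C(q+|\Psi(s)|). \tag{6}$$

## 3. Loss of memory, uniformly in time

On $Y$ the hitting time satisfies
$$\varphi=1\ \text{ on }A,\qquad\varphi=\tau+\varphi\circ F\ \text{ on }Y\setminus A. \tag{7}$$
For $n\in\mathbb Z$ put $S_f(n)=\int_{Y\cap\{\varphi>n\}}f\,dm$ and $S=S_1$. Note that $S_f(n)=m(f)$ for $n\le0$.

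**Lemma 2.** *For all $f\in BV(Y)$ and $n\in\mathbb Z$,*
$$|S_f(n)-m(f)S(n)|\le Cq\|f\|\,S(n).$$

*Proof.* Let $B=Y\cap\{\varphi>n\}$. Then
$$S_f(n)-m(f)S(n)=\int\Gamma f\cdot(1_B-1_B\circ F)\,dm.$$
By (7), $F^{-1}B\setminus B\subset A$. Invariance of $m$ and (4) therefore give
$$m(B\triangle F^{-1}B)=2m(F^{-1}B\setminus B)\le2\int_BP1_A\,dm\le Cq\,m(B).$$
Finally, $\|\Gamma f\|_\infty\le C\|f\|$. ∎

**Lemma 3.** *For $n\ge2$,*
$$(1-Cq)\,qS(n-N)\le\mu(\varphi=n)\le(1+Cq)\,qS(n-N-1). \tag{8}$$
*For regular $\nu$ and $n\ge0$,*
$$(1-Cq)S(n+1)\le\nu(\varphi>n)\le S(n+1)+CqS(n-N). \tag{9}$$

*Proof.* Before returning to $Y$, a point $x\in A$ visits $E$ exactly at the times $1,\dots,\tau(x)-D(x)$, for some integer $D(x)$. The last of these visits lies in $(c_{N+1},c_{N-1})$, so $D(x)\in\{N-1,N\}$. At that visit $\varphi$ equals $D(x)+\varphi(Fx)$. At the earlier visits it equals $1$.

Let $n\ge2$. The set $\{\varphi\ge n\}\subset T^{-1}E^c$ has finite measure, and $T^{-1}(E^c\cap\{\varphi\ge n\})=\{\varphi>n\}$. By invariance and (1),
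$$\mu(\varphi=n)=\mu(E\cap\{\varphi\ge n\})=m(A\cap\{D+\varphi\circ F\ge n\}).$$
This lies between $S_{P1_A}(n-N)$ and $S_{P1_A}(n-N-1)$. Lemma 2 and (4) give (8).

For (9), put $f=\big(\frac{d\nu}{d\lambda}\circ T\big)T'/h\in BV(Y)$. Then $m(f)=1$, and $T$ sends $fm$ to $\nu$. Hence
$$\nu(\varphi>n)=S_f(n+1)+\int_Af\,1_{\{\varphi\circ T>n\}}\,dm.$$
By the first paragraph, the last term lies between $0$ and $\|f\|_\infty S_{P1_A}(n-N)\le CqS(n-N)$. Apply Lemma 2 to the first term. ∎

## 4. Proof of Theorem C

**An eigenfunction.** Let $s_1>0$ solve $\Psi(s_1)=2q$. Since $\Psi(s)\ge sM_1$, we have $s_1\le2q/M_1\le Cq$.

For $s\in[0,s_1]$, (6) gives $\|V_s\|\le Cq$. So $f_s=(\mathrm{Id}-\Gamma V_s)^{-1}1$ is well defined and continuous in $s$, with $m(f_s)=1$ and $\|f_s-1\|\le Cq$. Applying $\mathrm{Id}-P$ to the identity $f_s=1+\Gamma V_sf_s$ gives
$$L_sf_s=f_s+m(V_sf_s),\qquad m(V_sf_s)=\Psi(s)-q+O(q^2).$$
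The last expression is negative at $0$ and positive at $s_1$. Choose a zero and call it $\gamma$; we show below that it is the escape rate. With $u=f_\gamma$,
$$L_\gamma u=u,\qquad\|u-1\|\le Cq,\qquad\Psi(\gamma)=q+O(q^2),\qquad0<\gamma\le2q/M_1. \tag{10}$$
Since $\Psi(s)/s$ increases, $\gamma/\gamma_0$ lies between $1$ and $\Psi(\gamma)/\Psi(\gamma_0)$. Thus $\gamma=\gamma_0(1+O(q))$.

**A conservation law.** Put $u_k=e^{\gamma k}R_ku\ge0$, so that $\sum_ku_k=u$. Write $Z_f(n)=e^{\gamma n}S_f(n)$ and $Z=Z_1$. For $f\ge0$, monotonicity of $S_f$ gives
$$Z_f(n+j)\le e^{\gamma j}Z_f(n)\qquad(j\ge0). \tag{11}$$

For $n\ge1$, (7) gives $S_u(n)=\sum_kS_{R_ku}(n-k)$. Equivalently,
$$\sum_kZ_{u_k}(n)=\sum_kZ_{u_k}(n-k).$$
By telescoping,
$$I(n):=\sum_{k=1}^N\sum_{j=0}^{k-1}Z_{u_k}(n-j)=I(0)\qquad(n\ge0). \tag{12}$$

From (11) and (12), for $n\ge0$,
$$Z_u(n)\le I(0)=I(n+N)\le Ne^{\gamma N}Z_u(n).$$
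Since $u\asymp1$, it follows that for fixed $\varepsilon$ the sequence $(Z(n))_{n\ge0}$ is bounded away from $0$ and $\infty$. By (9), so is $e^{\gamma n}\lambda(\varphi>n)$. Hence $\gamma$ is the escape rate. ∎

## 5. Proof of Theorem A

### Step 1: the small parameters

Lemma 1 gives $qN/M_1\to0$. By Cauchy–Schwarz and the bound $\tau\le N$ off $A$,
$$q\le\kappa\le qN/M_1\to0.$$
By (10), $\gamma N\to0$ and $\gamma=O(q)$. Consequently
$$\Psi(\gamma)=\gamma M_1+O(\gamma^2M_2)=\gamma M_1+O(q\kappa),$$
and so $\gamma=(q/M_1)(1+O(\kappa))$.

If $\tau\in L^2(m)$, then $\kappa\asymp q\asymp\gamma$. If $\tau\notin L^2(m)$, then $M_2\to\infty$. For every $K$ we have $M_1\le K+(M_2\,m(\tau>K))^{1/2}$, so in that case $M_1^2=o(M_2)$ and $q=o(\kappa)$.

### Step 2: a scalar identity

Put $\alpha_k=m(u_k)$. By (10), $\alpha_k=p_k(1+o(1))$ uniformly in $k\le N$. Define
$$\alpha=\sum_kk\alpha_k\sim M_1,\qquad\pi_j=\frac1\alpha\sum_{k>j}\alpha_k\quad(0\le j<N),\qquad\beta=\sum_j\pi_je^{-\gamma j}.$$
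Then $(\pi_j)$ is a probability vector and $I(0)=\alpha\beta$. Since $\gamma N\to0$,
$$1-\beta=(1+o(1))\,\gamma\sum_jj\pi_j=(1+o(1))\,\gamma\,\frac{M_2-M_1}{2M_1}=\big(\tfrac12+o(1)\big)\kappa+O(q). \tag{13}$$

Let $Z^*=\sup_{n\in\mathbb Z}Z(n)$. It is finite by Section 4 and because $Z(n)\le1$ for $n\le0$. By (5), $\sum_kk\|u_k\|\le CM_1$. Applying Lemma 2 to each term of (12) therefore gives
$$\Big|\sum_j\pi_jZ(n-j)-\beta\Big|\le CqZ^*\qquad(n\ge0).$$
By (11), the sum is at least $\beta Z(n)$. As $\beta\to1$, we obtain $Z^*\le1+CqZ^*$. Hence
$$Z^*\le1+Cq,\qquad\sum_j\pi_jZ(n-j)=\beta+O(q)\quad(n\ge0). \tag{14}$$

### Step 3: the lower bound for $Z$

Let $K\ge0$ be an integer and $\omega=\sum_{j\le K}\pi_j$. Apply (14) at $n+K$. Bound the terms with $j\le K$ by (11), and the others by $Z^*$. This gives
$$\beta-Cq\le\omega e^{\gamma K}Z(n)+(1-\omega)(1+Cq).$$
Therefore
$$Z(n)\ge1-\gamma K-\frac{1-\beta+Cq}{\omega}\qquad(n\ge0). \tag{15}$$

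If $\tau\in L^2$, take $K=0$. Then $\omega=1/\alpha$ is bounded below, so $Z(n)\ge1-Cq$.

If $\tau\notin L^2$, put $\xi=M_2/M_1$. Then $\xi\to\infty$, $\xi\le N$ and $\gamma\xi\sim\kappa$. Fix $\eta\in(0,1)$ and take $K=\lfloor\eta\xi\rfloor$. We claim that $\omega\to1$.

Let $y=m(\tau>K)$. Then $y\to0$, $y\ge q$ and $Q(y)=K+1>\eta\xi$. By Lemma 1,
$$\xi y\le yQ(y)/\eta=o(M(y))=o(M_1).$$
For fixed $\Lambda>1$, splitting the sum below at $k=\Lambda\xi$ gives
$$1-\omega\le\frac C{M_1}\sum_{k>K}kp_k\le\frac C{M_1}\Big(\Lambda\xi y+\frac{M_2}{\Lambda\xi}\Big)=o(1)+\frac C\Lambda.$$
This proves the claim. Now (13) and (15) give $Z(n)\ge1-(\frac12+\eta+o(1))\kappa$, and $\eta$ is arbitrary.

In both cases we have shown that, uniformly in $n\ge0$,
$$1-\big(\tfrac12+o(1)\big)\kappa-Cq\le Z(n)\le1+Cq. \tag{16}$$

### Step 4: parts (a), (b) and (c)

By (16), $S(n)=e^{-\gamma n^+}(1+O(\kappa))$ for all $n\in\mathbb Z$. Together with (8), this proves (b).

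By (9), $\gamma=O(q)$ and $\gamma N\to0$, we have, uniformly in real $t\ge0$,
$$\nu(\varphi>t)=e^{-\gamma t}\big(Z(\lfloor t\rfloor+1)+O(q)\big). \tag{17}$$
This proves (a). It also gives $d\le(\frac12+o(1))\kappa+Cq$, which contains both upper bounds in (c).

For the lower bounds, choose $r$ such that the supremum $\delta$ in (c) satisfies $\delta\le d+q^2=O(\kappa)$. Evaluating at $t=1/\gamma$ shows that $r=\gamma(1+O(\kappa))$.

Suppose $\tau\in L^2$. Since $\nu(\varphi>t)=1$ for $t<1$, we have $\delta\ge1-e^{-r}\asymp\kappa$.

Suppose $\tau\notin L^2$. By (14) with $n=N$, some $n_0\in\{1,\dots,N\}$ satisfies $Z(n_0)\le\beta+Cq$. At $t=n_0-1$ we have $e^{-\gamma t}\to1$ and
$$e^{-rt}=e^{-\gamma t}(1+O(\kappa\gamma N))=e^{-\gamma t}(1+o(\kappa)).$$
By (17) and (13), $\delta\ge(\frac12-o(1))\kappa$.

Since $q^2=o(\kappa)$, part (c) follows.

### Step 5: part (d)

We return to the normalisation $\mu([0,1])=1$. By (1) and the proof of Lemma 3,
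$$M_1=1-\Delta,\qquad\mu(E)=\int_A(\tau-D)\,d\mu=\Delta-qN+O(q).$$
Also $\Delta\to0$, $\mu(E)\le\Delta$ and $qN\le\Delta$. Since $\tau$ is integrable, dominated convergence gives $M_2=o(N)$. Hence $\kappa=o(\Delta)$.

Put $\Phi(t)=e^{-t}(1-\mu(E)-t\Delta)$. We have $\mu(\varphi=1)=\mu(E)$. For $1\le n\le N$, part (b) therefore gives
$$\mu(\varphi>n)=1-\mu(E)-qn+O(\kappa)=\Phi(qn)+O(\Delta^2+\kappa).$$
For $n\ge N$, summing (b) gives
$$\begin{aligned}
\mu(\varphi>n)&=(1-\Delta)\exp\Big(-\frac{qn-qN}{1-\Delta}\Big)+O(\kappa)\\
&=e^{-qn}(1-\Delta+qN-qn\Delta)+O(\Delta^2+\kappa)\\
&=\Phi(qn)+O(\Delta^2+\kappa).
\end{aligned}$$
These errors are uniform because $t^je^{-t/2}$ is bounded on $[0,\infty)$ for each $j\ge0$.

For $t\ge a\varepsilon$, take $n=\lfloor t/(a\varepsilon)\rfloor$. Then $qn=t+O(\varepsilon(1+t))$, so $\Phi(qn)=\Phi(t)+O(\varepsilon)$. This proves the expansion.

For $t<a\varepsilon$, the distance from $e^{-t}$ is $O(\varepsilon)=o(\Delta)$. Finally, $e^{-t}(\mu(E)+t\Delta)$ attains its maximum $\Delta e^{\mu(E)/\Delta-1}$ at $t=1-\mu(E)/\Delta\ge0$. This maximum is at least $\Delta/e$, so it dominates the error terms. ∎

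## 6. Proof of Theorem B

We use Karamata's theorem, the monotone density theorem, and the characterisation theorem [BGT, Theorem 1.4.1]. The last states that a positive measurable function $f$ is regularly varying at $0$ if $f(xy)/f(y)$ has a finite positive limit, as $y\to0$, for all $x$ in a set of positive measure.

By (2), $q\sim a\varepsilon$ and the monotonicity of $Tx-x$, condition (ii) is equivalent to regular variation of $Q$ at $0$ with index $-p<-1$.

### A Laplace transform formula

Let $G=\varphi-1$ on $Y$. By (9),
$$\sup_{n\ge0}|\nu(\varphi>n)-m(G>n)|\to0$$
for regular $\nu$. By $L^1$-approximation this holds for every probability $\nu\ll\lambda$. It therefore suffices to study $G$ under $m$.

Let $s>0$ and $\chi=e^{-sG}$. By (7), $\chi=1_A+1_{Y\setminus A}\,e^{-s\tau}\,\chi\circ F$. Integrating gives $m(\chi f)=q$, where $f=-V_{-s}1$. By (6), $m(f)=q+|\Psi(-s)|$ and $\|f\|\le Cm(f)$.

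The function $1-\chi$ is a countable convex combination of the indicators $1_{\{\varphi>n\}}$. So Lemma 2 gives $|q-m(f)m(\chi)|\le Cq\,m(f)$. Thus, uniformly in $s>0$,
$$m(e^{-sG})=\frac q{q+|\Psi(-s)|}+O(q).$$

We now use $q$ as the parameter; it is a continuous increasing function of $\varepsilon$. For a scale $b=b_\varepsilon$, put $g_q(x)=Q(qx)/b$ for $1<x<1/q$, and $g_q(x)=0$ for $x\ge1/q$. The formula becomes
$$m(e^{-sG/b})=\frac1{1+\psi_q(s)}+O(q),\qquad\psi_q(s)=\int_1^\infty(1-e^{-sg_q(x)})\,dx. \tag{18}$$

### Sufficiency

Case (i) follows from Theorem A(a).

In case (ii), take $b=N$. Then $0\le g_q\le1$ and $g_q(x)\to x^{-p}$. Karamata's theorem gives $\int g_q=M(q)/(qQ(q))\to1/(p-1)$. By Scheffé's lemma, $g_q\to x^{-p}$ in $L^1(1,\infty)$. Hence, for every real $s$,
$$\frac{\Psi(s/N)}q=\int_1^\infty(e^{sg_q}-1)\,dx\longrightarrow\int_1^\infty(e^{sx^{-p}}-1)\,dx. \tag{19}$$
Together with (18), this gives the limit $\mathsf R_p$.

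This variable lies in $(0,\infty)$ almost surely. It is not exponential, because the integral in its Laplace transform is $o(s)$ as $s\to\infty$. By convergence of types, no other scale gives an exponential limit in case (ii).

### Necessity

Suppose $G/b\Rightarrow\mathsf R$ with $\Pr(0<\mathsf R<\infty)>0$. By (18), for $s>0$,
$$\psi_q(s)\to\psi(s):=1/\mathbb E\,e^{-s\mathsf R}-1.$$
The function $\psi$ is finite and strictly increasing.

Let $\rho_q$ be the image under $g_q$ of the measure $(1-e^{-g_q(x)})\,dx$. For $j=0,1,2,\dots$, the integrals
$$\int e^{-jz}\,d\rho_q(z)=\psi_q(j+1)-\psi_q(j)$$
converge. Polynomials in $e^{-z}$ are dense in $C[0,\infty]$, so $\rho_q$ converges weakly on $[0,\infty]$. Consequently
$$\lambda\{x>1:g_q(x)>y\}=\int_{(y,\infty]}\frac{d\rho_q(z)}{1-e^{-z}}$$
converges for all but countably many $y>0$.

Passing to generalised inverses, we see that the non-increasing functions $g_q$ converge, outside a countable set, to a non-increasing function $g:(1,\infty)\to[0,\infty]$. By Fatou's lemma,
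$$\int_1^\infty(1-e^{-g})\,dx<\infty. \tag{20}$$

*Case 1: $0<g<\infty$ on some interval.* Fix a point of convergence $x_0$ inside that interval. Then $Q(qx)/Q(qx_0)$ has a finite positive limit for almost every $x$ in the interval. By the characterisation theorem, $Q$ is regularly varying with some index $-p$. Thus $g(x)=g(x_0)(x/x_0)^{-p}$ almost everywhere, and (20) forces $p>1$. This is (ii).

*Case 2: there is no such interval.* By monotonicity and (20), there is $x_1\in[1,\infty)$ with $g=\infty$ on $(1,x_1)$ and $g=0$ on $(x_1,\infty)$. Fix $x_0>x_1$. Then $\int_1^{x_0}(1-e^{-sg_q})\,dx\to x_1-1$, and $g_q\to0$ uniformly on $[x_0,\infty)$. Hence
$$s\,\frac{M(qx_0)}{qb}=s\int_{x_0}^\infty g_q\,dx\longrightarrow\psi(s)-(x_1-1).$$
The limit is nonnegative for $s=1$, and therefore positive for $s=2$. It does not depend on $x_0$. So $M$ is slowly varying, and Lemma 1 gives (i). ∎

**Remark.** In case (ii), Theorem C and (19) give $\gamma\sim s_p/N$, where $s_p>0$ solves $\int_1^\infty(e^{s_px^{-p}}-1)\,dx=1$. This agrees with the constant found in [KM] for piecewise linear maps. In case (i) with $\mu$ infinite, Theorem A, Lemma 1 and (3) give $\gamma\sim\varepsilon/J(\varepsilon)$.

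## 7. Proof of Theorem D

Formula (1), with $\tau=\varphi_Y$, holds in every ergodic probability-preserving system. Applied to $E$, it gives $0<\mu(E^*)\le\mu(E)$.

Let $B=\{\varphi_E<\varphi_Y\}$. Outside $B$, the orbit visits $Y$ during $[1,\varphi_E]$, and its last such visit lies in $E^*$. Therefore
$$\mu(\varphi_E\le n<\varphi_{E^*})\le\mu(B).$$

In the other direction,
$$\{\varphi_{E^*}\le n<\varphi_E\}\subset\bigcup_{j=1}^nT^{-j}\big(E^*\cap\{\sigma_E>n-j\}\big).$$
By invariance, this set has measure at most $\int_{E^*}\sigma_E\,d\mu$. If $x\in E^*$ and $0\le j<\sigma_E(x)$, then $T^jx\in B$. So (1) gives $\int_{E^*}\sigma_E\,d\mu\le\mu(B)$. The two bounds prove the inequality.

For every $K$ we have $\mu(B)\le K\mu(E)+\mu(\varphi_Y>K)$. Thus $\mu(B)\to0$ whenever $\mu(E)\to0$. It follows that $\mu(E_k^*)\varphi_{E_k}$ and $\mu(E_k^*)\varphi_{E_k^*}$ have the same limit laws under $\mu$.

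For sets $E_k^*\subset Y$ with $0<\mu(E_k^*)\to0$, the theorem of [HWZ] (restated as [Z17, Theorem 2.2]) says that $\mu(E_k^*)\varphi_{E_k^*}\Rightarrow\mathsf R$ under $\mu$ if and only if $\mu_Y(E_k^*)\varphi^Y_{E_k^*}\Rightarrow\mathsf R$ under $\mu_Y$. This proves the equivalence.

For optimality, take a map from Section 1 with finite $\mu$, and $E=[0,\varepsilon]$. Then $E^*=A$ and $B=T^{-1}E$. At $n=1$ the difference of the two probabilities has absolute value $\mu(E)-q$, while $\mu(B)=\mu(E)$. Their ratio tends to $1$, because $q=o(\mu(E))$ by [Z17, Theorem 5.1]. ∎
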